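# Fermionic states of small twisted purity are close to truncated configuration-interaction states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Limited correlations should allow a short description of a fermionic state. Semenyakin, Cheipesh and Herasymenko made this precise using twisted purities $\omega_k$. For $n$ fermions on $l$ modes, their class $\mathcal G_k=\{\omega_k=0\}$ contains truncated configuration-interaction (CI) states and is covered by a nonlinear ansatz with $O(n^k(l-n)^k)$ parameters. We prove a converse: every state in $\mathcal G_k$ has at most $2k(k-1)$ excitations above a suitable Slater determinant. This structure is stable uniformly in system size. For any normalized state, in suitable orbitals, the weight beyond $O(k^2)$ excitations is at most $\omega_k$. We deduce that $O(l^k)$ parameters cover $\mathcal G_k$ for $k\ge2$, which halves the known exponent at fixed filling. For odd $k\geq3$ this count is optimal, and we find the dimension of $\mathcal G_k$ including its leading coefficient.

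---

*Introduction.* A correlation measure is most useful when a small value tells us how to write the state down. For fermions, the oldest systematic way to do so is the CI expansion, truncated at a fixed number of excitations above a Slater determinant. Its accuracy depends on the orbitals, so one would like an orbital-independent quantity which guarantees that good orbitals exist. The one-body density matrix provides such a guarantee for closeness to a single determinant [2].

Semenyakin, Cheipesh and Herasymenko [1] introduced a hierarchy of orbital-independent measures, the twisted purities $\omega_k$, whose zero sets are nested classes $\mathcal G_k$. They showed that truncated CI states belong to these classes. Their main theorem covers $\mathcal G_k$ by an ansatz with $O(n^k(l-n)^k)$ parameters, which contains excitations of all orders. They asked what other states lie in $\mathcal G_k$, and what a small nonzero $\omega_k$ implies. Their bounds on $\dim\mathcal G_k$, for odd $k$ and fixed filling $n/l$, leave a gap between $l^{k-1}$ and $l^{2k}$. Braccia et al. [3] later interpreted $\omega_k=0$ as a spin cutoff on two copies of the state. Tarabunga [4] showed that the classes survive post-selected free-fermion operations, and introduced the bridge degree, an analogue without particle conservation. To our knowledge, the two questions and the gap have remained open.

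Here we show that twisted purity characterizes CI form. Every state in $\mathcal G_k$ is a CI state with $O(k^2)$ excitations. For an arbitrary state, $\omega_k$ bounds the weight lost in such a truncation. Neither statement involves $n$ or $l$. We then reduce the ansatz of Ref. [1] to $O(l^k)$ parameters and show that, for odd $k\ge3$, no further reduction is possible.

We find the orbitals by minimizing a norm over non-unitary single-particle transformations. This idea comes from Kempf and Ness [5] and is familiar from entanglement polytopes [6]. Our conclusion resembles the selection rules for pinned occupation numbers [7,8], but no pinning is assumed. The dimension formula is related to the Ahlswede–Khachatrian theorem on intersecting sets [9] and to analogues for linear spaces of exterior forms [10,11]. It concerns a nonlinear variety, to which those results do not directly apply.

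We begin with notation and the spin picture. The exact and approximate CI representations come next, followed by the parameter count. Formal statements and proofs are collected in the appendices.

*Notations.* Let $\mathcal H$ be the $n$-particle sector of the Fock space $\mathcal F$ of modes $\psi_1,\dots,\psi_l$. Mode bases are always orthonormal. We expand $v=\sum_S v(S)|S\rangle$ over configurations $S\subset[l]$, and call $\{S:v(S)\ne0\}$ the support. The number of excitations separating two configurations is $d(S,S')=\frac12|S\triangle S'|$. For an operator $X$, write $X_1=X\otimes1$ and $X_2=1\otimes X$.

For $G\subset[l]$ of any size, define quasiparticles $c_i=\psi_i^\dagger$ if $i\in G$ and $c_i=\psi_i$ otherwise. Their number $N_G=\sum_i c_i^\dagger c_i$ equals $|S\triangle G|$ on $|S\rangle$.

*Twisted purity and two-copy spin.* Following Ref. [1], put

$$\Omega=\sum_i\psi_i\otimes\psi_i^\dagger,\qquad \omega_k(v)=\Big\|\frac{\Omega^k}{k!}\,v\otimes v\Big\|^2,\qquad \mathcal G_k=\{v\in\mathcal H:\omega_k(v)=0\}.$$

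We use these definitions for unnormalized vectors too. If $X$ is a one-body operator plus a constant, then $X_1+X_2$ commutes with $\Omega$ and $\Omega^\dagger$. Hence $e^X$ preserves $\mathcal G_k$, whether or not it is unitary.

A normalized state with natural occupation numbers $\lambda_i$ has $\omega_1=\sum_i\lambda_i(1-\lambda_i)$. Choosing $G=\{i:\lambda_i>1/2\}$ in its natural orbitals gives

$$\langle N_G\rangle=\sum_i\min(\lambda_i,1-\lambda_i)\le2\omega_1. \tag{1}$$

The operator $\Omega$ is a spin lowering operator, and $v\in\mathcal G_k$ means that $v\otimes v$ contains only spins $J<k$ [3]. For normalized states this implies (Appendix A)

$$\omega_1\le k(k-1)+\omega_k. \tag{2}$$

Only even spins occur in $v\otimes v$, so $\mathcal G_{2r}=\mathcal G_{2r-1}$, as hypothesized in Ref. [1]. We include a proof because we use this fact. Its counterpart without particle conservation appears in Ref. [4].

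*CI form of the states in $\mathcal G_k$.* Ref. [1] shows that $v\in\mathcal G_k$ whenever $d(S,S')<k$ throughout the support. Our converse (Theorem 1, Appendix B) is that every $v\in\mathcal G_k$ has a mode basis in which

$$d(S,S')\le2k(k-1)\quad\text{for all }S,S'\text{ in the support}. \tag{3}$$

Any configuration in the support can then serve as the CI reference.

Equations (1) and (2) only bound the *mean* number of quasiparticles. They hold, however, for every state obtained from $v$ by a non-unitary single-particle transformation. Such transformations can amplify a highly excited component, however small it is. Optimizing over them turns the bound on the mean into a bound on the support.

Some loss relative to the condition $d(S,S')<k$ is unavoidable. The three-particle state $m^{-1/2}\sum_{i=1}^m|3i-2,3i-1,3i\rangle$ lies in $\mathcal G_4=\mathcal G_3$. A product of $r$ copies on disjoint modes thus lies in $\mathcal G_{k}$ with $k=2r+1$, and has $\omega_1=3r(1-1/m)$. In any basis, two independently sampled configurations have mean distance $\sum_i\rho_{ii}(1-\rho_{ii})\ge\omega_1$, where $\rho$ is the one-body density matrix. For $m>3r$, the support therefore has diameter at least $\frac32(k-1)$ in every basis.

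*States of small twisted purity.* There is an absolute constant $C$ such that every normalized $v\in\mathcal H$ has a mode basis and a configuration $S_0$ with

$$\sum_{S:\ d(S,S_0)>Ck^2}|v(S)|^2\le\omega_k(v). \tag{4}$$

This is Theorem 2 in Appendix C. In particular, $v$ is within distance $\sqrt{\omega_k}$ of $\mathcal G_{k'}$ for $k'=O(k^2)$. Since $\omega_k$ is a function of the $k$-body density matrix [1], that matrix certifies a CI approximation to the whole wavefunction.

No higher power of $\omega_k$ is possible in Eq. (4). Fix an even $m>2Ck^2$ and consider $\cos t\,|1,\dots,m\rangle+\sin t\,|m+1,\dots,2m\rangle$ as $t\to0$. It has $\omega_k=O(t^2)$ and $\omega_m=\sin^22t$. The locally Lipschitz function $\sqrt{\omega_m}$ vanishes on every truncation to $Ck^2$ excitations, so the discarded weight is at least of order $t^2$.

*Optimal parameterization of $\mathcal G_k$.* Theorem 3 of Ref. [1] states that if $v\in\mathcal G_k$ and $v(G)\neq0$, then

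$$v=v(G)\,F(T_1,\dots,T_k)|G\rangle,\qquad T_m=\sum_{|P|=|Q|=m}\theta_{P,Q}\Psi_Q^\dagger\Psi_P, \tag{5}$$

for some numbers $\theta_{P,Q}$. Here $P\subset G$, $Q\subset[l]\setminus G$, $\Psi_P$ is the ordered product of the $\psi_p$ with $p\in P$, and

$$F=\sqrt{1+2(x_2+x_4+\cdots)}\ \exp\int_0^1\frac{x_1+3x_3t^2+\cdots}{1+2(x_2t^2+x_4t^4+\cdots)}\,dt.$$

In the orbitals of Eq. (3), most of these parameters vanish. For a suitable $G$ there is an active set $M$ of at most $4k(k-1)$ modes such that

$$\theta_{P,Q}=0\quad\text{unless at least half of }P\cup Q\text{ lies in }M. \tag{6}$$

At most $(55\,l)^k$ coefficients remain (Theorem 3, Appendix D), and the orbitals cost $l^2$ further parameters. At fixed filling, the count drops from order $l^6$ to $l^3$ for $\mathcal G_3$. It drops from $l^{10}$ to $l^5$ for $\mathcal G_5$, which contains CI with singles and doubles.

These exponents are optimal. For fixed odd $k\ge3$ and $k\le n\le l-k$, the complex dimension of $\mathcal G_k$ is

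$$\dim\mathcal G_k=\max_{a+b=k}\binom{l-n}{a}\binom nb+O(l^{k-1})=\Theta(l^k), \tag{7}$$

uniformly in $n$ (Theorem 4, Appendix E).

*Discussion.* The twisted-purity hierarchy and the orbital-optimized CI hierarchy agree up to a quadratic change of level. For fixed $k$, every state in $\mathcal G_k$ has polynomially many nonzero amplitudes in some orthonormal basis. Norms and few-body expectation values can be evaluated directly in that representation, so it is suitable for variational use. The exact argument also works without particle conservation: a state of bridge degree $b$ has at most $2b^2$ quasiparticles above a Gaussian state (Appendix B).

Several questions remain. For odd $k$, the best bound in Eq. (3) lies between $\frac32(k-1)$ and $2k(k-1)$, and we do not know whether it is linear. Equation (4) bounds the distance to $\mathcal G_{O(k^2)}$ rather than to $\mathcal G_k$ itself, and our constant $C$ is very large. Finally, the proofs do not give an efficient algorithm for finding the orbitals.

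## Appendix A. Spin algebra on two copies

Put $\Lambda=\Omega+\Omega^\dagger$.

**Lemma 1.** *For $x\in\mathcal H\otimes\mathcal H$,*

$$\tfrac12\|\Lambda x\|^2=\|\Omega x\|^2\le k(k-1)\|x\|^2+\|\Omega^kx/k!\|^2. \tag{8}$$

*Moreover, $\mathcal G_{2r}=\mathcal G_{2r-1}$.*

*Proof.* The operators $\Omega_i=\psi_i\otimes\psi_i^\dagger$ and their adjoints commute for different modes. The commutator $[\Omega^\dagger,\Omega]$ is the difference of the two particle numbers. Thus $J_-=\Omega$ and $J_+=\Omega^\dagger$ generate a spin algebra, with $J_z=0$ on $\mathcal H\otimes\mathcal H$. This gives the equality in Eq. (8).

Different spins are orthogonal, so it suffices to prove the inequality for a unit vector of spin $J$. For such a vector,

$$\|\Omega^kx\|^2=\|(\Omega^\dagger)^kx\|^2=\prod_{i=0}^{k-1}\big[J(J+1)-i(i+1)\big]. \tag{9}$$

If $J<k$, then $\|\Omega x\|^2=J(J+1)\le k(k-1)$. If $J\ge k$, the factors with $i\ge1$ have product at least $(2k)!/(k(k+1))\ge k!^2$. Both cases give Eq. (8).

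The rotation $e^{\mathrm i\pi\Lambda/2}$ multiplies a spin-$J$ vector with $J_z=0$ by $(-1)^J$. To apply it to $|S\rangle\otimes|S'\rangle$, pair each $p\in S\setminus S'$ with a different $q\in S'\setminus S$. Each pair contributes $-\Omega_p\Omega_q^\dagger=\psi_q^\dagger\psi_p\otimes\psi_p^\dagger\psi_q$, and the other modes contribute $1$. The signs in the two copies agree, so the result is $|S'\rangle\otimes|S\rangle$. The rotation therefore fixes $v\otimes v$, which contains only even spins. ∎

For any choice of quasiparticles, let $N=N_G$ and $\tilde\Omega=\sum_ic_i\otimes c_i^\dagger$. Then

$$\Lambda=\tilde\Omega+\tilde\Omega^\dagger,\qquad [\tilde\Omega,\tilde\Omega^\dagger]=N_2-N_1,\qquad \|\tilde\Omega\,f\otimes g\|\le\|N^{1/2}f\|\,\|g\|. \tag{10}$$

For the last bound, the squared left side is $\sum_{p,q}\langle f|c_p^\dagger c_q|f\rangle\langle g|c_pc_q^\dagger|g\rangle$. This is the trace of a product of two positive matrices, one of trace $\langle f|N|f\rangle$ and the other of norm at most $\|g\|^2$. Exchanging the copies gives the corresponding bound for $\tilde\Omega^\dagger$.

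## Appendix B. Derivation of the exact CI form

For a Hermitian $l\times l$ matrix $h$ with operator norm $\|h\|\le\beta$, define

$$K(h,\beta)=\sum_{p,q}h_{pq}\psi_p^\dagger\psi_q+\tfrac12(\beta l-\operatorname{Tr}h).$$

In an eigenbasis of $h$, and for $\beta>0$, this operator measures a distance from a point $t\in[0,1]^l$:

$$K(h,\beta)|S\rangle=\beta\sum_i|1_S(i)-t_i|\ |S\rangle,\qquad t_i=\frac12-\frac{h_i}{2\beta}. \tag{11}$$

In particular $K\ge0$, and every $N_G$ has the form $K(h',1)$ with $\|h'\|=1$.

**Lemma 2.** *Let $A,B>0$ and $0\ne w\in\mathcal H$. Suppose $(h,\beta)$ minimizes $e^{-A\beta}\langle w|e^{K(h,\beta)}|w\rangle$ over $\|h\|\le\beta\le B$, and $\beta<B$. Then the normalized state $u\propto e^{K(h,\beta)/2}w$ satisfies $2\omega_1(u)\ge A$.*

*Proof.* Let $N'=K(h',1)$ be the quasiparticle number given by Eq. (1) for $u$. For $\tau>0$, the positive matrix $e^{h/2}e^{\tau h'}e^{h/2}$ has spectrum in $[e^{-\beta-\tau},e^{\beta+\tau}]$. It therefore equals $e^{h''}$ with $\|h''\|\le\beta+\tau$. Taking determinants gives $\operatorname{Tr}h''=\operatorname{Tr}h+\tau\operatorname{Tr}h'$. Since invertible matrices act multiplicatively on Fock space,

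$$e^{K(h,\beta)/2}\,e^{\tau N'}\,e^{K(h,\beta)/2}=e^{K(h'',\beta+\tau)}.$$

For small $\tau$ the new pair is admissible, so minimality gives $e^{-A\tau}\langle u|e^{\tau N'}|u\rangle\ge1$. Differentiating at $\tau=0$ yields $A\le\langle u|N'|u\rangle\le2\omega_1(u)$. ∎

**Theorem 1.** *Every $v\in\mathcal G_k$ satisfies Eq. (3) in some mode basis.*

*Proof.* Normalize $v$, set $A=2k(k-1)+\frac12$, and perform the minimization of Lemma 2 with $w=v$. A minimizer exists by compactness, and the minimum is at most the value $1$ at $\beta=0$.

The state $u$ lies in $\mathcal G_k$, so $2\omega_1(u)<A$ by Eq. (2). Lemma 2 forces $\beta=B$. Hence, for every $B$, there is $h_B$ with $\|h_B\|\le1$ and

$$\langle v|e^{s(K(h_B,1)-A)}|v\rangle\le1$$

at $s=B$. Jensen's inequality extends this to $0\le s\le B$.

Let $B\to\infty$ along a sequence with $h_B\to h_*$. The inequality then holds for $h_*$ and every $s\ge0$. Thus $v$ has no component with $K(h_*,1)>A$. By Eq. (11) and the triangle inequality, any two configurations in the support have $|S\triangle S'|\le2A$. Since $d(S,S')$ is an integer, Eq. (3) follows. ∎

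*Without particle conservation.* In Majorana operators, $\Lambda=\frac12\sum_a\gamma_a\otimes\gamma_a$ is Bravyi's operator [12] up to normalization. Bridge degree $b$ [4] means that $b$ is the largest value of $|\Lambda|$ present in $v\otimes v$.

Take $K=\frac14\sum h_{aa'}\gamma_a\gamma_{a'}+\beta l/2$, with $h$ Hermitian and antisymmetric. The product identity in Lemma 2 holds in the spin representation, where positivity fixes the sign. Also $K_1+K_2$ commutes with $\Lambda$. In the normal modes of the covariance matrix of $u$, with occupations $\lambda_i\le\frac12$,

$$\langle N'\rangle=\sum_i\lambda_i\le2\sum_i\lambda_i(1-\lambda_i)=\|\Lambda\,u\otimes u\|^2\le b^2.$$

The same proof gives $K(h_*,1)\le b^2+\frac14$ on the support of $v$. The quasiparticle number above a Gaussian ground state of $K(h_*,1)$ is at most $2K(h_*,1)$. Being an integer, it is at most $2b^2$ on that support.

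## Appendix C. Derivation of the approximate CI form

We first show that two copies with many quasiparticles in total must often share them. This prevents an isolated component at a high excitation level.

**Lemma 3.** *Fix $N=N_G$ and $z\in\mathcal H$, and let $z_s$ be the component with $N=s$. Let $0<\mu_s\le\bar\mu$ be a log-concave sequence, and put $q_s=\mu_s\|z_s\|^2$. There are $\epsilon_r\ge0$ with $\sum_r\epsilon_r=\omega_k(z)$ such that, for all $r\ge32k^2$,*

$$\sum_sq_sq_{r-s}\le6\sum_{r/8<s<7r/8}q_sq_{r-s}+\frac{32\bar\mu^2\epsilon_r}{r}. \tag{12}$$

*Proof.* Put $x_s=z_s\otimes z_{r-s}$, $x=\sum_sx_s$ and $\epsilon_r=\|\Omega^kx/k!\|^2$. The $\epsilon_r$ sum to $\omega_k(z)$ because $\Omega$ conserves $N_1+N_2$. Define

$$a=\sum_{s\le r/8}\|x_s\|^2,\qquad b=\sum_{r/8<s<7r/8}\|x_s\|^2,$$

so that $\|x\|^2=2a+b$.

The component of $\Lambda x$ with $N_1=s+1$ is $(\Lambda x)_{s+1}=\tilde\Omega^\dagger x_s+\tilde\Omega x_{s+2}$. By Eq. (10),

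$$(r-2s)\|x_s\|^2\le\|\tilde\Omega^\dagger x_s\|^2\le2\|(\Lambda x)_{s+1}\|^2+2(s+2)\|x_{s+2}\|^2.$$

Sum over $s\le r/8$, using $r/8+2\le r/4$ and Eq. (8):

$$\tfrac{3r}4a\le4k^2(2a+b)+4\epsilon_r+\tfrac r4a+\tfrac r2b.$$

Since $4k^2\le r/8$, this gives $2a\le5b+32\epsilon_r/r$.

By log-concavity, $\mu_s\mu_{r-s}$ is nondecreasing for $s\le r/2$. Its maximum over $s\le r/8$ is therefore at most its minimum over $r/8<s<7r/8$, and at most $\bar\mu^2$. Multiply the last inequality by this maximum and add the middle terms to obtain Eq. (12). ∎

**Theorem 2.** *There is an absolute constant $C$ such that, for every $k\ge1$, every normalized $v\in\mathcal H$ satisfies Eq. (4) for some mode basis and configuration $S_0$.*

*Proof.* Let $\epsilon=\omega_k(v)$. Theorem 1 covers $\epsilon=0$, and $\epsilon\ge1$ is trivial. Given a quasiparticle number $N$, let $p(r)$ be the weight of $v$ on $N\ge r$. It suffices to find $N$ with $p(Ck^2)\le\epsilon<1$. Indeed, configurations with $N<Ck^2$ then exist, and any one of them serves as $S_0$ by the triangle inequality.

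Let $\epsilon_0>0$ be a sufficiently small absolute constant. If $\epsilon\ge\epsilon_0$, Eqs. (1), (2) and Markov's inequality give the claim for $C\ge4/\epsilon_0$. Assume $\epsilon<\epsilon_0$, and set

$$A=16k^2,\qquad L=10^8,\qquad R=LA,\qquad\delta=\epsilon^{1/6}\le10^{-6},\qquad e^{2RB}=1/\delta.$$

**Step 1: a regularized minimization.** Minimize

$$e^{-A\beta}\langle w|e^{K(h,\beta)}|w\rangle+\delta^{-2}\|w-v\|^2 \tag{13}$$

over $w\in\mathcal H$ and $\|h\|\le\beta\le B$. The minimum exists and is at most $1$, so $\|w-v\|\le\delta$. Write $K=K(h,\beta)$ at the minimizer. Stationarity in $w$ gives

$$w=(1+\eta e^K)^{-1}v,\qquad\eta=\delta^2e^{-A\beta}.$$

Diagonalize $h$ and take $N=N_G$ with $G=\{i:h_i<0\}$. Then $K\ge\beta N/2$. If $\beta=B$, the weight of $w$ on $N\ge4A$ is at most $e^{-2AB}\langle w|e^K|w\rangle\le e^{-AB}$. Consequently,

$$p(4A)\le(\delta+e^{-AB/2})^2\le4\epsilon^{1/(12L)}. \tag{14}$$

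Steps 2–4 show that $\beta<B$ is impossible.

**Step 2: consequences of $\beta<B$.** Put $u=e^{K/2}w/Z$, where $Z=\|e^{K/2}w\|\ge\frac12$. Lemma 2 gives

$$\|\Lambda\,u\otimes u\|\ge\sqrt A=4k. \tag{15}$$

If $\beta=0$, then $u=v$, and this contradicts Eq. (8). So $0<\beta<B$. Stationarity under a common rescaling of $h$ and $\beta$ gives $\langle u|K|u\rangle=A\beta$, and hence $\langle u|N|u\rangle\le2A$.

Write $K=\beta N+K'$, where $K'=\sum_i(\beta-|h_i|)(\frac12-c_i^\dagger c_i)$. On Fock space, $\|K'\|=\frac12\sum_i(\beta-|h_i|)$. This is the least eigenvalue of $K$, so $\|K'\|\le A\beta$. Define

$$z=e^{K'/2}v/Z,\qquad\bar\mu=e^{A\beta}/\eta,\qquad\mu_s=\min(e^{\beta s},\bar\mu),\qquad y=\mu_N^{1/2}z.$$

Since $K_1'+K_2'$ commutes with $\Omega$,

$$\bar\mu^2\omega_k(z)\le16\,e^{6A\beta}\delta^{-4}\epsilon\le16\delta. \tag{16}$$

We have $u=\chi y$ for the diagonal operator $\chi=(e^{\beta N}/\mu_N)^{1/2}(1+\eta e^K)^{-1}$. It satisfies

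$$0\le\chi\le1,\qquad\chi\ge1-\delta\ \text{ on }N\le2R. \tag{17}$$

The upper bound follows from $e^{\beta N}/\mu_N\le\max(1,\eta e^K)$. The lower bound holds because $\mu_N=e^{\beta N}$ and $\eta e^K\le\delta$ on $N\le2R$.

**Step 3: the tail of $y$ is small.** Let $q_s=\|y_s\|^2$. Equation (17) and $\langle u|N|u\rangle\le2A$ give

$$\sum_{s\le4A}q_s\ge\tfrac12,\qquad\sum_{s\le R}s\,q_s\le3A.$$

Put $\tau_m=\sum_{R<s\le m}s\,q_s$. For $m>R$, multiply Eq. (12) by $r$ and sum over $R<r\le m+4A$. The left side is at least $\tau_m/2$. On the right, both indices exceed $R/8$ and are less than $\frac78(m+4A)\le m$. Using Eq. (16),

$$\frac{\tau_m}2\le6\sum_{R/8<s,s'<m}(s+s')q_sq_{s'}+512\delta\le\frac{96}R(3A+\tau_{m-1})^2+512\delta.$$

If $\tau_{m-1}\le A$, this gives $\tau_m\le3072A/L+1024\delta\le10^{-4}A$. Induction from $\tau_R=0$ proves $\tau_m\le10^{-4}A$ for all $m$.

**Step 4: the contradiction.** Define $\|f\|_*^2=\langle f|1+N/A|f\rangle$, and let $y'$ be the part of $y$ with $N\le R$. From $\|u\|_*\le\sqrt3$, Step 3 and Eq. (17), we get

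$$\|y-y'\|_*,\ \|u-y'\|_*\le0.02,\qquad\|u\|_*,\ \|y\|_*,\ \|y'\|_*\le2.$$

Equation (10) and Cauchy–Schwarz give $\|\Lambda\,f\otimes g\|\le\sqrt A\,\|f\|_*\|g\|_*$. Hence both $\Lambda\,u\otimes u$ and $\Lambda\,y\otimes y$ lie within $0.08\sqrt A$ of $\Lambda\,y'\otimes y'$.

Let $\Pi$ project onto $N_1+N_2\le2R$. It commutes with $\Lambda$ and fixes $y'\otimes y'$. Therefore

$$\|\Lambda\,u\otimes u\|\le\|\Lambda x\|+0.16\sqrt A,\qquad x=\Pi\,y\otimes y=\Pi\,e^{\beta(N_1+N_2)/2}z\otimes z.$$

Here $\|x\|\le\|y\|^2\le2$. Also $\|\Omega^kx/k!\|^2\le e^{2R\beta}\omega_k(z)\le16\delta$ by Eq. (16). Equation (8) gives $\|\Lambda x\|^2\le8k^2+32\delta\le9k^2$. Thus $\|\Lambda\,u\otimes u\|\le3.64k$, contradicting Eq. (15). This establishes Eq. (14).

**Step 5: improving the power of $\epsilon$.** Apply Lemma 3 to $v$ with $\mu_s=1$, and sum over total levels at least $8r$. For $r\ge16k^2$ this yields

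$$p(8r)\le6p(r)^2+\epsilon/4.$$

The numbers $g_m=12\,p(8^m\cdot4A)$ thus obey $g_{m+1}\le\max(g_m^2,6\epsilon)$. For small enough $\epsilon_0$, Eq. (14) gives $g_0\le\epsilon^{1/(24L)}$, and induction gives $g_m\le\max(g_0^{2^m},6\epsilon)$. Taking the absolute constant $m=\lceil\log_2(24L)\rceil$, we obtain $p(8^m\cdot64k^2)\le\epsilon$. ∎

## Appendix D. Reduced ansatz

**Theorem 3.** *Every nonzero $v\in\mathcal G_k$ has a mode basis, a reference $G$, and a set $M$ of at most $4k(k-1)$ modes for which Eqs. (5) and (6) hold. Equation (6) allows at most $(55\,l)^k$ nonzero coefficients.*

*Proof.* Use the basis of Theorem 1. Choose $S_0$ in the support, and let $G$ be a configuration in the support farthest from $S_0$. Set $M=G\triangle S_0$, so $|M|\le4k(k-1)$.

Label a pair $(P,Q)$ by $E=P\cup Q$, and define the additive function $\kappa(E)=|E\setminus M|-|E\cap M|$. Then

$$|(G\triangle E)\triangle S_0|=|M|+\kappa(E). \tag{18}$$

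By the choice of $G$, the amplitude $v(G\triangle E)$ vanishes whenever $\kappa(E)>0$.

The Taylor series of $F$ begins with $1+x_1+\dots+x_k$. For $0<|E|\le2k$, Eq. (5) therefore gives

$$v(G\triangle E)/v(G)=\pm\theta_E+\sum\alpha_{E_1,\dots,E_s}\theta_{E_1}\cdots\theta_{E_s}. \tag{19}$$

The sum runs over partitions of $E$ into $s\ge2$ excitations, and the numbers $\alpha$ do not depend on $v$. If $\kappa(E)>0$, every partition has a part with $\kappa>0$. Induction on $|E|$ gives $\theta_E=0$, which is Eq. (6).

A remaining set of size $2m$ is the union of an $m$-subset of $M$ and an $m$-subset of $[l]$. The number of such sets is at most

$$\sum_{m=1}^k\binom{4k^2}m\binom lm\le l^k\sum_{m\ge0}\frac{(2k)^{2m}}{m!^2}\le e^{4k}l^k\le(55\,l)^k.\qquad∎$$

Enlarging $M$ preserves Eq. (6), and modes can be relabeled. One choice of $G$ and $M$, followed by an orbital rotation, therefore covers all of $\mathcal G_k$.

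## Appendix E. Dimension of $\mathcal G_k$

**Theorem 4.** *Equation (7) holds for odd $k\ge3$ and $k\le n\le l-k$, with implied constants depending only on $k$.*

*Proof.* Write $D=\max_{a+b=k}\binom{l-n}a\binom nb$. Since $\max(n,l-n)\ge l/2$, we have $D=\Theta(l^k)$.

**Lower bound.** For $a+b=k$, fix a set of $n-a+b$ modes. Consider all configurations obtained by removing $b$ of these and adding $a$ others. Their pairwise distances are at most $k$, so their span lies in $\mathcal G_{k+1}=\mathcal G_k$. Its dimension is

$$\binom{l-n+a-b}a\binom{n-a+b}b=\binom{l-n}a\binom nb+O(l^{k-1}).$$

**Reduction to the top level.** Fix a mode basis and a configuration $S_0$. By Theorem 1, $\mathcal G_k=GL_l(\mathbb C)\cdot Y$, where $Y$ consists of the states in $\mathcal G_k$ with $N_{S_0}\le4k(k-1)$. The group adds at most $l^2\le l^{k-1}$ to the dimension.

View $\mathcal F$ as the exterior algebra generated by the $c_i^\dagger$ acting on $|S_0\rangle$. For $0\ne v\in Y$, let $f$ be its part of highest degree $m$. There are only $O(1)$ values of $m$, so we fix one.

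Choose $G$ in the support of $f$ and put $M=G\triangle S_0$. By Eqs. (5) and (19), $v$ is determined by the amplitudes $v(G\triangle E)$ with $|E|\le2k$. By Eq. (18), those with $\kappa(E)>0$ vanish and those with $\kappa(E)=0$ belong to $f$. The others have $|E\setminus M|\le k-1$, so there are $O(l^{k-1})$ of them. Each fiber of $v\mapsto f$ thus has dimension $O(l^{k-1})$. It remains to show that the possible $f$ form a set of dimension at most $D+O(l^{k-1})$.

Taking the highest value of $N_1+N_2$ in $\Omega^kv\otimes v=0$ gives $\Omega^kf\otimes f=0$. Split $\Omega=\Omega_{\rm in}+\Omega_{\rm out}$ into modes inside and outside $S_0$. The vector $f$ has exactly $m/2$ holes in $S_0$. The terms $\Omega_{\rm in}^j\Omega_{\rm out}^{k-j}f\otimes f$ have different hole numbers in the first copy, so each vanishes. By Eq. (9) for the modes in $S_0$, each still vanishes when $\Omega_{\rm in}$ is replaced by its adjoint. Since $\tilde\Omega=\Omega_{\rm in}^\dagger+\Omega_{\rm out}$,

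$$\tilde\Omega^kf\otimes f=0. \tag{20}$$

Call $\xi=\sum_i\xi_ic_i^\dagger$ a *divisor* of $f$ if $\xi f=0$. We distinguish two cases.

**Case 1: $f$ has at least $m-k$ independent divisors.** The hole and particle parts of a divisor are divisors separately. We can therefore write $f=\xi^{(1)}\cdots\xi^{(e)}\phi$, where $e=\max(m-k,0)$ and each factor $\xi^{(j)}$ is of one type. The form $\phi$ can be taken to have exactly $a$ particles and $b$ holes, with $a+b\le k$. These $f$ form a set of dimension at most $ml+\max_{a+b\le k}\binom{l-n}a\binom nb\le D+O(l^{k-1})$.

**Case 2: $f$ has fewer than $m-k$ independent divisors.** We show that the Zariski tangent space of Eq. (20) at $f$ has dimension $O(l^{k-1})$. This bounds the dimension of the set of such $f$.

First we find a bounded set of modes that witnesses the lack of divisors. Let $I$ index a monomial of $f$. For $i\notin I$, the coefficients of $I\cup\{i\}$ in $\xi f$ are $l-m$ independent linear functions of $\xi$. Complete them to a basis of the span of all coefficient functions, using at most $m$ further coefficients. Let $W$ be the union of $I$ and the index sets of these further coefficients. Then $|W|\le m(m+2)$.

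Let $f_0\ne0$ be the part of $f$ involving only modes in $W$. Replace $f$ by $f_0$ in the chosen functions. Those indexed by subsets of $W$ are unchanged and involve only $\xi_i$ with $i\in W$. The others become nonzero multiples of the separate coordinates $\xi_i$, $i\notin W$. The functions remain independent, so $f_0$ also has fewer than $m-k$ independent divisors.

A tangent vector $f'$ has degree $m$ and satisfies $\tilde\Omega^k(f\otimes f'+f'\otimes f)=0$. Suppose $f'\ne0$ and all its monomials have at least $k$ modes outside $W$. Choose a smallest set $E$ occurring as the outside part of a monomial. Write the corresponding part of $f'$ as $c_E^\dagger\phi$, where $c_E^\dagger=\prod_{i\in E}c_i^\dagger$ and $\phi\ne0$ involves only $W$. The operator $\tilde\Omega$ conserves the combined occupation of each mode. Minimality of $E$ then gives

$$\tilde\Omega^k\big(f_0\otimes c_E^\dagger\phi+c_E^\dagger\phi\otimes f_0\big)=0.$$

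Project onto the component in which the first copy keeps exactly a specified nonempty subset $E'\subset E$. Only the second term contributes.

If $|E|>k$, take $|E\setminus E'|=k$. This gives $\phi\otimes f_0=0$, which is false.

If $|E|=k$, take $|E'|=1$. This gives

$$\sum_{i\in W}c_i\phi\otimes c_i^\dagger f_0=0.$$

Let $I'$ index a monomial of $\phi$, so $|I'|=m-k$. For each $p\in I'$, extract the coefficient of $I'\setminus\{p\}$ in the first copy. The result is a divisor of $f_0$ whose only nonzero coordinate within $I'$ is $p$. These are $m-k$ independent divisors, again a contradiction.

A tangent vector is therefore determined by its coefficients with at most $k-1$ modes outside $W$. There are at most $2^{|W|}\sum_{j<k}\binom lj=O(l^{k-1})$ of these. Together with Case 1, this proves the upper bound. ∎
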